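\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\per}{\operatorname{per}}
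\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\sT}{\mathsf T}

\title[Universality of the number of Nash equilibria]{Bulk Universality without a Localized Obstruction\\ for the Number of Nash Equilibria of Random $p$-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge2$ players have $n$ pure strategies each, and let their payoffs be independent, with a bounded density and finite variance. We prove that the expected number of Nash equilibria is $\exp\{(S_p+o(1))n\}$, where
\[
 S_p=p\log\left\{\Phi\left(\sqrt{\frac{2}{\pi(p-1)}}\right)
 +\frac{\sqrt{p-1}}2\,e^{-1/(\pi(p-1))}\right\}
\]
and $\Phi$ is the normal distribution function. The rate does not depend on the payoff laws. It was known for two players with Gaussian payoffs, where it is the McLennan--Berg constant $0.2816\ldots$. We also find the rate for strategy sets of unequal sizes and for prescribed support sizes, and we describe the equilibria that carry the mean. Finally, we show that the mean is not typical: with probability exponentially close to one, the number of equilibria is smaller by an exponential factor.

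The proof splits a Kac--Rice integral into incoherent and localized strategy profiles. Concavity of the Gaussian isoperimetric profile prevents the localized part from dominating.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question and the possible obstruction}

Consider a game with $p\ge2$ players, in which player $i$ has pure strategies $[n_i]=\{1,\ldots,n_i\}$ and receives the payoff
\[
 U^i_{s_1\cdots s_p},\qquad (s_1,\ldots,s_p)\in[n_1]\times\cdots\times[n_p].
\]
The payoffs are independent random variables. Write $\cN$ for the number of Nash equilibria in mixed strategies.

For two players with Gaussian payoffs and $n_1=n_2=n$, McLennan and Berg \cite{McLennanBerg} proved that $\E\cN=\exp\{Sn+O(\log n)\}$ with $S\approx0.281644$. They also showed that the equilibria carrying the mean use about $31.59\%$ of the pure strategies. The proof rests on an exact formula of McLennan \cite{McLennan05}, which requires rotational invariance. Two questions remained. Does the same constant govern other payoffs, for instance uniform ones? What is the rate for three or more players? We answer both.

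\begin{theorem}[Informal; universal growth rate]
If every player has $n$ pure strategies and the payoffs have a bounded density and finite variance, then
\[
 \lim_{n\to\infty}\frac1n\log\E\cN=S_p .
\]
Numerically, $S_2\approx0.282$, $S_3\approx0.826$ and $S_4\approx1.504$.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. The central limit theorem alone does not imply it, because an exponentially large mean can be dominated by rare configurations that remember the law of the entries. Kim \cite{Kim} showed that this happens for critical points of spherical $p$-spin Hamiltonians. He divides the Kac--Rice integral according to the coherence of the point. At incoherent points each coefficient has small influence and the squared influences have a controlled sum, so Gaussian replacement changes the regularized integral by a subexponential factor. Localized points form a separate branch. In his model that branch can dominate, even for bounded disorder with many Gaussian moments.

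We take this decomposition from \cite{Kim}. For games it leads to the opposite conclusion, for the following reasons.

\begin{enumerate}[label=\textbf{(\Alph*)},leftmargin=2.1em]
\item \emph{The incoherent branch is universal without regularization.} The payoffs attached to one pure strategy of one player form a slice of the payoff tensor, and different slices are independent. At an incoherent profile each slice can be replaced by a Gaussian one with relative error $o(1)$. A martingale argument compares the Jacobian determinant with its second moment, so no estimate on small singular values is needed.

\item \emph{The localized branch cannot win.} Heavy coordinates in the opponents' strategies add a non-Gaussian term to the payoff of a pure strategy. The density $f$ and distribution function $F$ of that payoff still satisfy $f\le I(F)/\sigma+o(1)$. Here $I$ is the Gaussian isoperimetric profile and $\sigma^2$ is the variance of the incoherent part. The possible gain from $1/\sigma$ is cancelled by the small volume of localized profiles.
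\end{enumerate}

The two-player rate was first derived by methods of statistical mechanics by Berg and Weigt \cite{BergWeigt}; Berg \cite{Berg} studied the typical count by the replica method. For Gaussian payoffs and any $p$, McLennan \cite{McLennan02,McLennan05} expressed the mean number of equilibria with given supports through the expected absolute determinant of a patterned Gaussian matrix. He also bounded the mean number of real solutions of the indifference equations from below by the square root of the number of complex solutions. The latter is the maximal number of regular totally mixed equilibria, found by McKelvey and McLennan \cite{McKelveyMcLennan}. The Gaussian case of our formula could be extracted from these results, but we have not found it stated for $p\ge3$.

For non-Gaussian payoffs, B\'ar\'any, Vempala and Vetta \cite{BVV} studied equilibria with small supports, and Roberts \cite{Roberts} treated zero-sum and coordination games with Cauchy entries. Recent work concerns the value and support of random zero-sum games \cite{CossonMassoulie,Zhou} and extremal equilibrium numbers \cite{ITvS}. Non-Gaussian annealed complexity of spin glasses has been pursued further in \cite{ChenLuSen,KivimaeMcKenna}. To our knowledge, the exponential rate of $\E\cN$ was not known for any non-Gaussian law of independent payoffs.

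\subsection{Contributions}

\begin{enumerate}[label=\arabic*.,leftmargin=2.1em]
\item \emph{The growth rate.} Theorem~\ref{thm:main} gives the rate for every $p\ge2$ and all proportions $n_1:\cdots:n_p$. Different players may have different payoff laws. No symmetry, moment matching or tail bound beyond finite variance is assumed. Theorem~\ref{thm:supports} gives the rate for prescribed support sizes.

\item \emph{The equilibria that carry the mean.} For equal strategy sets, these equilibria are incoherent, and their support sizes and payoffs are universal; see Theorem~\ref{thm:structure}.

\item \emph{The mean is not typical.} The games that carry the mean are exponentially rare, and a typical game has exponentially fewer equilibria than $\E\cN$; see Theorem~\ref{thm:gap}.

\item \emph{Atoms.} If a payoff law has a large atom, the localized branch can dominate the count of extreme equilibria; see Proposition~\ref{prop:atom}.
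\end{enumerate}

\subsection{Inputs and scope}

We use the area formula, concentration on the sphere, Sion's minimax theorem, and one result from convex analysis. We also use the van der Waerden bound in Gurvits' form \cite{Gurvits}: every nonnegative $K\times K$ matrix $P$ satisfies
\begin{equation}\label{eq:gurvits}
 \per P\ge\frac{K!}{K^K}\inf_{z\in(0,\infty)^K}
 \frac{\prod_{c}\sum_sP_{sc}z_s}{\prod_sz_s}.
\end{equation}
No theorem of \cite{Kim} is used as an input. Independence of the slices lets us replace its product-mixture interpolation by a local limit theorem in each slice.

We do not determine the typical rate of $\cN$; Theorem~\ref{thm:gap} is only an upper bound for it. Payoffs that are correlated between players are not treated.

\subsection{Organization}

Section~\ref{sec:model} states the results, and Section~\ref{sec:KR} derives the Kac--Rice formula. Gaussian replacement is carried out in Section~\ref{sec:slice}. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower} and matched in Section~\ref{sec:variational}. Section~\ref{sec:typical} treats the dominant equilibria, the typical count, and atoms. Section~\ref{sec:outlook} states the remaining problem. The appendix proves the estimates for weighted sums.

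\section{Model, rate functions, and main results}\label{sec:model}

\subsection{The random game}

The number $p\ge2$ is fixed, and $n_i/n\to a_i\in(0,\infty)$ as $n\to\infty$.

\begin{definition}[Standing hypothesis]\label{def:H}
All payoffs are independent. Those of player $i$ have a common law $\mu_i$, not depending on $n$, with finite variance and a bounded density $\varrho_i$.
\end{definition}

An increasing affine change of one player's payoffs preserves the equilibria. We therefore assume that each $\mu_i$ has mean zero and variance one. Constants may depend on $p$, the $a_i$ and the $\mu_i$. We write $|\cdot|$ for the Euclidean norm.

For $k=(k_1,\ldots,k_p)$, let $\cN_k$ be the number of equilibria in which the strategy of player $i$ has support of size $k_i$. Put
\[
 \cC=\Bigl\{\beta\in[0,\infty)^p:\ \beta_i\le\sum_{l\ne i}\beta_l\ \text{ for all }i\Bigr\},
 \qquad \1=(1,\ldots,1).
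\]
We call $k$ \emph{admissible} if $1\le k_i\le n_i$ for all $i$ and $k-\1\in\cC$. For other $k$, we will see that $\cN_k=0$ almost surely.

It is convenient to rescale each mixed strategy to Euclidean norm one. Let $x^i$ be the rescaled strategy of player $i$, restricted to its support. Let $h_i$ be the payoff of a best reply of player $i$, computed multilinearly against the rescaled strategies $(x^l)_{l\ne i}$.

\subsection{Rate functions}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set
\[
 I=\varphi\circ\Phi^{-1},\qquad I(0)=I(1)=0,\qquad q=\sqrt{\pi/2}.
\]
The function $I$ is continuous on $[0,1]$, and $I''=-1/I\le-2$ on $(0,1)$. For $r>0$ define
\begin{equation}\label{eq:Psi}
 \Psi(r)=\log\max_{0\le u\le1}\{u+rqI(u)\}
 =\log\Bigl\{\Phi\Bigl(\frac1{qr}\Bigr)+\frac r2e^{-1/(\pi r^2)}\Bigr\}.
\end{equation}
The maximum is attained only at $u=\Phi(1/(qr))$, since $I'=-\Phi^{-1}$. For $\lambda\in(0,\infty)^p$ and $\beta\in[0,\infty)^p$, put
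\[
 r_i(\lambda)=\Bigl(\frac1{\lambda_i}\sum_{l\ne i}\lambda_l\Bigr)^{1/2},
 \qquad
 G(\beta)=\inf_\lambda\sum_{i=1}^p\beta_i\log r_i(\lambda).
\]
Finally, for $0\le b\le a$, let
\begin{equation}\label{eq:Gamma}
 \Gamma(a,b)=\max_{0\le u\le1}
 \Bigl\{b\log\frac{aqI(u)}b+(a-b)\log\frac{au}{a-b}\Bigr\},
\end{equation}
where a term with zero prefactor is read as zero.

\subsection{Universality}

\begin{theorem}[Universal growth rate]\label{thm:main}
Under Definition~\ref{def:H},
\[
 \lim_{n\to\infty}\frac1n\log\E\cN
 =\inf_{\lambda\in(0,\infty)^p}\sum_{i=1}^pa_i\Psi\bigl(r_i(\lambda)\bigr).
\]
If all $a_i$ equal one, the limit is $S_p=p\Psi(\sqrt{p-1})$.
\end{theorem}

\begin{theorem}[Prescribed support sizes]\label{thm:supports}
If $k=k(n)$ is admissible and $k/n\to\beta\in\prod_i(0,a_i]$, then
\[
 \lim_{n\to\infty}\frac1n\log\E\cN_k
 =\Theta(\beta):=G(\beta)+\sum_{i=1}^p\Gamma(a_i,\beta_i).
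\]
\end{theorem}

\begin{corollary}[Totally mixed equilibria]\label{cor:mixed}
If all $n_i$ equal $n$, the expected number of totally mixed equilibria has exponential rate $p\log(\sqrt{p-1}/2)$. This rate is negative for $p\le4$ and positive for $p\ge6$.
\end{corollary}

\subsection{Dominant equilibria and typical games}

In this subsection all $n_i$ equal $n$. Put
\[
 r_*=\sqrt{p-1},\qquad h_*=\frac1{qr_*},\qquad u_*=\Phi(h_*),\qquad
 \alpha=\frac{r_*q\varphi(h_*)}{u_*+r_*q\varphi(h_*)}.
\]
For $p=2$ this gives $\alpha\approx0.3159$, the value in \cite{McLennanBerg}.

\begin{definition}[Standard equilibria]
An equilibrium is \emph{$\eta$-standard} if, for every $i$,
\[
 \Bigl|\frac{k_i}n-\alpha\Bigr|\le\eta,\qquad |h_i-h_*|\le\eta,\qquad
 \|x^i\|_\infty\le\eta,\qquad
 \Bigl|\frac{\|x^i\|_1}{\sqrt{k_i}}-\sqrt{\frac2\pi}\Bigr|\le\eta .
\]
\end{definition}

\begin{theorem}[Dominant equilibria]\label{thm:structure}
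For every $\eta>0$ there is $c>0$ such that, for large $n$, the expected number of equilibria that are not $\eta$-standard is at most $e^{(S_p-c)n}$.
\end{theorem}

\begin{theorem}[The mean is not typical]\label{thm:gap}
There is $c>0$ such that, for large $n$,
\[
 \Pp\{\cN\ge e^{(S_p-c)n}\}\le e^{-cn}.
\]
\end{theorem}

When a payoff law has atoms, there may be a continuum of equilibria. For two players one then counts \emph{extreme} equilibria. These are the equilibria in which each strategy is an extreme point of the set of strategies that form an equilibrium with the other one.

\begin{proposition}[Atoms can break universality]\label{prop:atom}
Let $p=2$, and let $\mu_1$ be as in Definition~\ref{def:H}. Suppose that $\mu_2$ has an atom of mass at least $2/3$. Then the expected number of extreme equilibria has lower exponential rate at least $\log(4/3)>S_2$.
\end{proposition}

\section{The Kac--Rice formula and the equilibrium Jacobian}\label{sec:KR}

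Fix $k$, put $K=\sum_ik_i$, and take the support of player $i$ to be $[k_i]$. Let $\mathbb S_k^+$ be the set of $x=(x^1,\ldots,x^p)$ in which each $x^l\in\R^{k_l}$ is a unit vector with positive coordinates. Let $\mathbb S_k^\circ$ be the subset on which $x^l_1=\|x^l\|_\infty$ for all $l$.

Write $U^i_{s,\mathbf j}$ for the payoff of player $i$ when she plays $s$ and her opponents play $\mathbf j=(j_l)_{l\ne i}$. The array $(U^i_{s,\mathbf j})_{\mathbf j}$ is the \emph{slice} $(i,s)$. Define
\[
 V^i_s(x)=\sum_{\mathbf j}U^i_{s,\mathbf j}\prod_{l\ne i}x^l_{j_l},
 \qquad
 X^i_{s;l,j}(x)=\frac{\partial V^i_s}{\partial x^l_j}(x)\quad(l\ne i).
\]
On $\mathbb S_k^+$, each of these is a weighted sum of entries of the slice, with a coefficient vector of norm one. Let $f_i$ and $F_i$ be the density and distribution function of $V^i_s(x)$. They depend on $x$ but not on $s$. The profile $x$ is an equilibrium exactly when, for some $h\in\R^p$,
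\begin{equation}\label{eq:NE}
 V^i_s(x)=h_i\quad(s\le k_i),\qquad V^i_s(x)\le h_i\quad(s>k_i).
\end{equation}

Let $J$ be the $K\times K$ matrix with rows $(i,s)$, $s\le k_i$, columns $(l,j)$, $j\le k_l$, and entries
\[
 J_{(i,s),(l,j)}=
 \begin{cases}
 X^i_{s;l,j}(x),&l\ne i,\ j\ge2,\\
 1,&l=i,\ j=1,\\
 0,&\text{otherwise}.
 \end{cases}
\]
Let $E_i$ be the set of columns covered by the first two cases. The \emph{pivot entry} $U^i_{s,\1}$ does not occur in $J$. Write
\[
 V^i_s=c_iU^i_{s,\1}+\widetilde V^i_s,\qquad c_i=\prod_{l\ne i}x^l_1,\qquad
 D^i_s=\frac1{c_i}\varrho_i\Bigl(\frac{h_i-\widetilde V^i_s}{c_i}\Bigr).
\]
Then $\E D^i_s=f_i(h_i)$. Statements about densities are understood for almost every $h$. We abbreviate $D=\prod_i\prod_{s\le k_i}D^i_s$.

\begin{proposition}[Kac--Rice formula]\label{prop:KR}
Let $\cB$ be a Borel set of pairs $(x,h)$ that is invariant under permutations of the coordinates of each $x^l$. The expected number of equilibria with support sizes $k$ and $(x,h)\in\cB$ equals
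\begin{equation}\label{eq:KR}
 \prod_ik_i\binom{n_i}{k_i}
 \int_{\mathbb S_k^\circ}\int_{\R^p}\1_\cB\,
 \E\bigl[|\det J|\,D\bigr]\prod_i\frac{F_i(h_i)^{n_i-k_i}}{x^i_1}\dd h\dd x,
\end{equation}
where $\dd x$ is the product of the surface measures.

Suppose the count is multiplied by $\prod_{s\le n_1}w(U^1_{s,\cdot})$, where $w\ge0$ is a bounded symmetric function of a slice. Then \eqref{eq:KR} holds with $F_1(h_1)$ replaced by $\E[w;V^1_s\le h_1]$ and $D^1_s$ replaced by $D^1_sw$. In the latter, $w$ is evaluated with the pivot entry that makes $V^1_s=h_1$.
\end{proposition}

\begin{proof}
The prefactor counts the choices of supports and of a largest coordinate in each. Use the coordinates $y^l=x^l/x^l_1$ and $z_i=h_i/c_i$. The equalities in \eqref{eq:NE} become
\[
 U^i_{s,\1}=z_i-\widetilde V^i_s(y),\qquad s\le k_i.
\]
Condition on the non-pivot entries of these $K$ slices. The right-hand sides then define a polynomial map $\Xi$ of the $K$ variables $(y^l_j)_{j\ge2}$ and $z_i$. By the area formula, for every Borel function $\chi\ge0$, the expected sum of $\chi$ over the solutions is
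\[
 \int\chi\,|\det\mathrm D\Xi|\prod_{i,s}\varrho_i(\Xi_{i,s})\dd y\dd z .
\]
In particular, almost surely no solution has a tie for a largest coordinate. The slices with $s>k_i$ are independent of the others, and they contribute the factors $F_i(h_i)^{n_i-k_i}$.

Homogeneity gives $\partial\widetilde V^i_s(y)/\partial y^l_j=x^l_1X^i_{s;l,j}(x)/c_i$. Hence
\[
 |\det\mathrm D\Xi|=|\det J|\prod_ic_i^{1-k_i}(x^i_1)^{k_i-1}.
\]
Substituting $\dd z_i=\dd h_i/c_i$ and $\dd y^l=(x^l_1)^{-k_l}\dd x^l$ gives \eqref{eq:KR}. The weights $w$ are carried through the same computation.
\end{proof}

The $k_i$ rows of player $i$ are supported on $|E_i|=1+\sum_{l\ne i}(k_l-1)$ columns. Thus $\det J=0$ unless $k$ is admissible, and $\cN_k=0$ almost surely for all other $k$.

Let $\nu_k$ be the uniform probability measure on $\mathbb S_k^+$. The positive part of the unit sphere in $\R^m$ has area $2^{1-m}\pi^{m/2}/(m/2-1)!$. Stirling's formula therefore gives
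\begin{equation}\label{eq:area}
 \operatorname{area}(\mathbb S_k^+)\prod_i\sqrt{k_i!}=q^K\,e^{O(\log n)} .
\end{equation}

\section{Gaussian replacement in one slice}\label{sec:slice}

\subsection{Weighted sums}

The following standard facts are proved in Appendix~\ref{app:sums}.

\begin{lemma}[Weighted sums]\label{lem:sums}
There are $L\ge1$ and a function $\omega$ with $\omega(\delta)\to0$ as $\delta\downarrow0$ for which the following hold. Here $\xi$ is a finite vector of independent variables with common law $\mu_i$, and $|c|=1$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item The density of $\ip c\xi$ is at most $L$, and $\E[\ip c\xi^2;|\ip c\xi|>1/\delta]\le\omega(\delta)$.
\item Let $|d|\le1$ and $\|c\|_\infty,\|d\|_\infty\le\delta$. The measure $\E[e^{\ii\ip d\xi};\ip c\xi\in\cdot\,]$ has a density that is within $\omega(\delta)$, in both $L^\infty$ and $L^1$, of
\[
 h\longmapsto\varphi(h)\exp\bigl\{\ii\ip cdh-\tfrac12(|d|^2-\ip cd^2)\bigr\}.
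\]
\item If $B\succeq0$, $\Tr B\le2$ and $\|B\|\le\delta$, then $\E|\xi^\sT B\xi-\Tr B|\le\omega(\delta)$.
\end{enumerate}
\end{lemma}

\subsection{Profiles with a localized part}

Fix $\eps\in(0,1)$ and put $\tau_0=\eps/(2L)$. A threshold $\delta>0$ will be chosen in terms of $\eps$. Call a coordinate $x^l_j$ \emph{heavy} if it exceeds $\delta$, and \emph{light} otherwise. Each $x^l$ has at most $\delta^{-2}$ heavy coordinates. Let $b_l$ be the Euclidean norm of its light coordinates.

Split $V^i_s=W+V'$, where $W$ contains the entries all of whose indices $j_l$ are heavy. Every coefficient of $V'$ is at most $\delta$, and its variance is
\[
 \sigma_i^2=1-\prod_{l\ne i}(1-b_l^2)\ge\max_{l\ne i}b_l^2 .
\]
Define
\[
 \tau_l=\max\{b_l,\tau_0\},\qquad t_i=\max\{\sigma_i,\tau_0\},\qquad
 g_i(h)=\frac{I(F_i(h))+\eps}{t_i}.
\]
Then $t_i\ge\max_{l\ne i}\tau_l$ and $g_i\ge\eps$.

The next lemma uses concavity of $I$, which is familiar from Gaussian isoperimetry \cite{Bobkov}.

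\begin{lemma}[Isoperimetric bound for a slice]\label{lem:slice}
If $\delta$ is small enough in terms of $\eps$, then for all $k$, $x\in\mathbb S_k^\circ$, $l\ne i$ and $j\ge2$,
\begin{equation}\label{eq:slice}
 f_i(h_i)\le g_i(h_i),\qquad
 \E\bigl[(X^i_{s;l,j})^2D^i_s\bigr]\le
 \begin{cases}
 g_i(h_i),&x^l_j\text{ light},\\
 2L,&x^l_j\text{ heavy}.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Drop the indices $i,s$, and write $X=X^i_{s;l,j}$ and $V=x^l_jX+V^{(j)}$. The two summands are independent, and the pivot entry belongs to $V^{(j)}$. If $f^{(j)}$ denotes the density of $V^{(j)}$, then
\begin{equation}\label{eq:second-moment}
 \E[X^2D^i_s]=\E\bigl[X^2f^{(j)}(h-x^l_jX)\bigr].
\end{equation}
Since $x^l_j\le x^l_1$, the variance of $V^{(j)}$ is at least $1/2$. By Lemma~\ref{lem:sums}(a), both $f$ and \eqref{eq:second-moment} are at most $2L$. If $\sigma\le\tau_0$, then $2L=\eps/t$, and \eqref{eq:slice} follows.

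Now let $\sigma>\tau_0$, so that $t=\sigma$. In this paragraph, $o(1)$ is uniform in $k,x,h$ and tends to zero with $\delta$ for fixed $\eps$. Put
\[
 Y=\Phi\Bigl(\frac{h-W}\sigma\Bigr),\qquad
 \bar f(h)=\frac1\sigma\E\,\varphi\Bigl(\frac{h-W}\sigma\Bigr)=\frac{\E I(Y)}\sigma .
\]
Lemma~\ref{lem:sums}(b), applied to $V'/\sigma$ with $d=0$, gives $f=\bar f+o(1)$ and $F=\E Y+o(1)$. If $x^l_j$ is light, then $V^{(j)}-W$ has coefficients at most $\delta$ and variance $\sigma^2+O(\delta^2)$. Hence $f^{(j)}=\bar f+o(1)$ as well. The function $\bar f$ is bounded by $\tau_0^{-1}$ and is $\tau_0^{-2}$-Lipschitz. By the uniform integrability in Lemma~\ref{lem:sums}(a), the expression \eqref{eq:second-moment} equals $\bar f(h)+o(1)$.

Finally, $I''\le-2$ gives $\E I(Y)\le I(\E Y)-\Var Y$, and $I$ is uniformly continuous. For small $\delta$, both $f(h)$ and \eqref{eq:second-moment}, for light $x^l_j$, are therefore at most
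\begin{equation}\label{eq:strict}
 \frac{I(F(h))-\Var Y+\eps}{\sigma}\le g(h).\qedhere
\end{equation}
\end{proof}

\section{The localized branch and the upper bound}\label{sec:upper}

In this section $\eps$ and $\delta$ are fixed as in Lemma~\ref{lem:slice}, and $C$ may depend on them.

\subsection{The second moment of the Jacobian}

\begin{lemma}[Determinant upper bound]\label{lem:det-upper}
For admissible $k$ and $x\in\mathbb S_k^\circ$,
\[
 \E\bigl[(\det J)^2D\bigr]\le Ce^{2G(k-\1)}\prod_ik_i!\,g_i(h_i)^{k_i}.
\]
\end{lemma}

\begin{proof}
Let $\kappa_i$ be the finite measure on $\R^K$ obtained by weighting the law of the row $(i,s)$ by $D^i_s$. For $\lambda\in(0,\infty)^p$, put $\kappa=\sum_i(\lambda_i/g_i)\kappa_i$, where $g_i=g_i(h_i)$. The integral form of the Cauchy--Binet formula is
\[
 \det\int vv^\sT\kappa(\mathrm dv)
 =\frac1{K!}\int\det(v_1,\ldots,v_K)^2\,\kappa^{\otimes K}(\mathrm dv).
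\]
Expand $\kappa^{\otimes K}$ and keep only the terms in which each $\kappa_i$ occurs $k_i$ times. The right-hand side is then at least
\[
 \E\bigl[(\det J)^2D\bigr]\prod_i\frac{(\lambda_i/g_i)^{k_i}}{k_i!}.
\]

By Hadamard's inequality, the left-hand side is at most the product of the diagonal entries. By Lemma~\ref{lem:slice}, the diagonal entry at $(l,1)$ is at most $\lambda_l$. For $j\ge2$, the entry at $(l,j)$ is at most $\sum_{i\ne l}\lambda_i$. An extra factor $2L/\eps$ is needed in at most $p\delta^{-2}$ heavy columns. Thus
\[
 \E\bigl[(\det J)^2D\bigr]\le C\prod_ik_i!\,g_i^{k_i}\,r_i(\lambda)^{2(k_i-1)},
\]
with $C$ independent of $\lambda$. Take the infimum over $\lambda$.
\end{proof}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \E[|\det J|D]\le\E[(\det J)^2D]^{1/2}\prod_if_i(h_i)^{k_i/2}.
\end{equation}
Use $f_i^{k_i/2}\le\eps^{-1/2}g_i^{k_i/2}f_i^{1/2}$, the bound $x^i_1\ge k_i^{-1/2}$, and \eqref{eq:area}. We find that \eqref{eq:KR} is at most
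\begin{equation}\label{eq:master}
 n^Ce^{G(k-\1)}\iint\1_\cB\prod_i
 \biggl[\binom{n_i}{k_i}\bigl(qg_i(h_i)\bigr)^{k_i}F_i(h_i)^{n_i-k_i}\sqrt{f_i(h_i)}\biggr]
 \dd h\,\nu_k(\mathrm dx).
\end{equation}
The derivation is pointwise in $(x,h)$. It remains valid wherever $g_i$ is replaced by another function, at least $\eps$, that satisfies \eqref{eq:slice}. The square roots make the $h$-integral harmless:
\begin{equation}\label{eq:sqrt}
 \int\sqrt{f_i}\le\Bigl(\int(1+h^2)f_i\Bigr)^{1/2}\Bigl(\int\frac{\dd h}{1+h^2}\Bigr)^{1/2}=\sqrt{2\pi}.
\end{equation}

\subsection{Volume pays for localization}

A localized profile can enlarge the integrand in \eqref{eq:master} by the factor $\prod_it_i^{-k_i}$. On average this factor is only polynomial.

\begin{lemma}[Cancellation of the localized gain]\label{lem:volume}
For every admissible $k$,
\[
 \int\prod_it_i^{-k_i}\,\nu_k(\mathrm dx)\le n^C .
\]
\end{lemma}

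\begin{proof}
We first show that
\begin{equation}\label{eq:volume}
 \nu_k\{\tau_l\le\theta\}\le n^C\theta^{k_l},\qquad\tau_0\le\theta\le1 .
\end{equation}
This is trivial if $k_l\le\delta^{-2}$ or $\theta=1$. Otherwise the event forces between $1$ and $\delta^{-2}$ heavy coordinates, and there are at most $n^C$ choices for their set. For a fixed set of size $m$, the squared norm of the remaining coordinates has the beta law with parameters $(k_l-m)/2$ and $m/2$. Rescaling the beta integral shows that this squared norm is at most $\theta^2$ with probability at most $n^C\theta^{k_l-m}$. Since $\theta^{-m}\le C$, this proves \eqref{eq:volume}.

Divide the range of $(\tau_l)_l$ into $O(n^p)$ cells $\prod_l(e^{-1/n}\theta_l,\theta_l]$ with $\tau_0\le\theta_l\le1$. The $x^l$ are independent under $\nu_k$, and $t_i\ge\max_{l\ne i}\tau_l$. Hence one cell contributes at most
\[
 n^C\prod_i\Bigl(\frac{\theta_i}{\max_{l\ne i}\theta_l}\Bigr)^{k_i}.
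\]
Relabel the players so that $\theta_1\ge\theta_2\ge\cdots\ge\theta_p$. The product is
\[
 \Bigl(\frac{\theta_1}{\theta_2}\Bigr)^{k_1}\prod_{i\ge2}\Bigl(\frac{\theta_i}{\theta_1}\Bigr)^{k_i}
 \le\Bigl(\frac{\theta_2}{\theta_1}\Bigr)^{k_2+\cdots+k_p-k_1}\le1,
\]
because admissibility implies $k_1\le k_2+\cdots+k_p$.
\end{proof}

Combining \eqref{eq:master}, \eqref{eq:sqrt} and Lemma~\ref{lem:volume} gives the following bound. It covers all profiles and all support sizes, including small ones.

\begin{proposition}[Upper bound]\label{prop:upper}
For every $\eps\in(0,1)$ there is $C$ such that, for all large $n$ and all admissible $k$,
\[
 \E\cN_k\le n^Ce^{G(k-\1)}\prod_i\binom{n_i}{k_i}
 \max_{0\le u\le1}\bigl(q(I(u)+\eps)\bigr)^{k_i}u^{n_i-k_i}.
\]
\end{proposition}

\section{The incoherent branch and the lower bound}\label{sec:lower}

Let $k$ be admissible, with $k/n\to\beta\in\prod_i(0,a_i]$. The maximum in $\Gamma(a_i,\beta_i)$ is attained at a point $\Phi(\bar h_i)\in(0,1)$. For a small fixed $\gamma>0$, restrict \eqref{eq:KR} to
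\begin{equation}\label{eq:region}
 \gamma\le x^l_1\le2\gamma,\qquad
 \max_{j\ge2}x^l_j\le n^{-1/4},\qquad
 \bar h_l\le h_l\le\bar h_l+\gamma\qquad(1\le l\le p).
\end{equation}
For large $n$ these profiles lie in $\mathbb S_k^\circ$, and Lemma~\ref{lem:sums}(b) gives
\begin{equation}\label{eq:bulk}
 |f_i(h_i)-\varphi(h_i)|+|F_i(h_i)-\Phi(h_i)|\le2\omega(2\gamma).
\end{equation}

Let $\Pp_*$ have density $D/\E D$ with respect to $\Pp$. The rows of $J$ remain independent under $\Pp_*$. We kept one coordinate of size $\gamma$ in each strategy so that $c_i\ge\gamma^{p-1}$. Consequently $D^i_s/f_i(h_i)\le C_\gamma$, and
\begin{equation}\label{eq:domination}
 \Pp_*(A)\le C_\gamma\Pp(A)\quad\text{for every event $A$ determined by one row of $J$.}
\end{equation}

The next lemma compares a determinant with the square root of a permanent. For independent entries, such comparisons are studied in \cite{FRZ,RudelsonZeitouni}. Here the entries within a row are dependent, so we give a direct argument. The bound \eqref{eq:pauli} in it is the Pauli bound on the occupation numbers of an antisymmetric state \cite{Coleman}.

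\begin{lemma}[Determinant lower bound]\label{lem:det-lower}
Uniformly on \eqref{eq:region},
\[
 \E_*|\det J|\ge e^{G(k-\1)-o(n)}\prod_i\sqrt{k_i!}\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reference rows.} A \emph{reference row} of player $i$ is a standard Gaussian vector in $\R^{E_i}$, extended by zero. Order the rows of $J$. Keep the first $t$ rows, replace the others by independent reference rows, and let $M_t$ be the average of the squared determinant over these reference rows. Then $M_K=(\det J)^2$.

Expanding the determinant gives $M_0=\per P$, where $P$ is the zero--one matrix whose row $(i,s)$ is the indicator of $E_i$. In \eqref{eq:gurvits}, put $\lambda_i=\sum_sz_{i,s}$. The numerator is $\prod_i\lambda_i(\sum_{l\ne i}\lambda_l)^{k_i-1}$, and the denominator is at most $\prod_i(\lambda_i/k_i)^{k_i}$. Since $K!/K^K\ge e^{-K}$,
\begin{equation}\label{eq:M0}
 M_0\ge e^{2G(k-\1)}\prod_i(k_i/e)^{k_i}.
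\end{equation}

\emph{Step 2: one increment.} Fix the first $t$ rows, and suppose that $M_t>0$. Let row $t+1$ be $v\in\R^{E_i}$. Suppose that $m$ rows of player $i$, including this one, come after row $t$. As a function of $v$, $M_{t+1}$ is a nonnegative quadratic form whose Gaussian average is $M_t$. Thus
\[
 M_{t+1}=M_t\,v^\sT Hv,\qquad H\succeq0,\qquad\Tr H=1,
\]
where $H$ depends only on the first $t$ rows. We claim that
\begin{equation}\label{eq:pauli}
 \|H\|\le1/m .
\end{equation}

Fix an orthonormal basis $(e_c)$ of $\R^{E_i}$, and condition on the reference rows of the other players. The determinant is an alternating form in the $m$ remaining rows of player $i$. It can therefore be written as $\sum_{|S|=m}\zeta_S\Delta_S$, where the $\Delta_S$ are the $m\times m$ minors of these rows in the chosen basis. If all $m$ rows are reference rows, its mean square is $m!\sum_S\zeta_S^2$. If the first is set equal to $e_c$, its mean square is $(m-1)!\sum_{S\ni c}\zeta_S^2$. Averaging over the other reference rows gives $e_c^\sT He_c\le1/m$. The basis is arbitrary, so \eqref{eq:pauli} follows.

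\emph{Step 3: the actual row.} Write $v=(\Lambda\xi,1)$, where $\xi$ lists the non-pivot entries of the slice. Let $z_l$ be the vector $(x^l_j)_{j\ge2}$ placed in block $l$, and let $z=\sum_{l\ne i}z_l$. For distinct $l$ and $l'$, the covariance of $X^i_{s;l,j}$ and $X^i_{s;l',j'}$ under $\Pp$ is $x^l_jx^{l'}_{j'}$. Within one block the covariance matrix is the identity. Hence
\[
 \Lambda\Lambda^\sT=\mathrm{Id}-\sum_{l\ne i}z_lz_l^\sT+zz^\sT .
\]
Its eigenvalues lie in $[\gamma^2,p]$, and it differs from the identity by at most $2p$ in trace norm.

Fix $\eta\in(0,1/2)$, and suppose first that $m\ge\sqrt n$. Let $H'$ be the compression of $H$ to the random coordinates, and put $B=\Lambda^\sT H'\Lambda$. By \eqref{eq:pauli},
\[
 \Tr B=1+O(1/m),\qquad\|B\|\le p/m,\qquad
 (v^\sT Hv)^{1/2}\ge(\xi^\sT B\xi)^{1/2}-m^{-1/2}.
\]
Lemma~\ref{lem:sums}(c) and \eqref{eq:domination} show that, for large $n$,
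\[
 \Pp_*\{v^\sT Hv\ge1-\eta\}\ge1-\eta .
\]

There are at most $p\sqrt n$ steps with $m<\sqrt n$. At such a step, let $(w',w_0)$ be a unit eigenvector of $H$ with eigenvalue at least $1/K$. Put $Z=\ip{\Lambda\xi}{w'}+w_0$, so that $v^\sT Hv\ge Z^2/K$. If $|w'|\ge1/n$, then the density of $Z$ under $\Pp$ is at most $Ln/\gamma$. If $|w'|<1/n$, then $|w_0|\ge1/2$ and $\Var Z\le p/n^2$. In both cases $\Pp\{|Z|\le n^{-2}\}=o(1)$. By \eqref{eq:domination}, $\Pp_*\{v^\sT Hv\ge n^{-6}\}\ge1/2$ for large $n$.

These bounds hold for every value of the preceding rows. Multiplying them gives
\[
 \Pp_*\bigl\{(\det J)^2\ge M_0(1-\eta)^Kn^{-6p\sqrt n}\bigr\}\ge(1-\eta)^K2^{-p\sqrt n}.
\]
Since $\eta$ is arbitrary, \eqref{eq:M0} and Stirling's formula complete the proof.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
If $k$ is admissible and $k/n\to\beta\in\prod_i(0,a_i]$, then
\[
 \liminf_{n\to\infty}\frac1n\bigl\{\log\E\cN_k-G(k-\1)\bigr\}\ge\sum_i\Gamma(a_i,\beta_i).
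\]
\end{proposition}

\begin{proof}
Under $\nu_k$, the density of $x^l_1$ is proportional to $(1-y^2)^{(k_l-3)/2}$. Given $x^l_1$, the other coordinates are at most $n^{-1/4}$ with probability $1-o(1)$. The profiles in \eqref{eq:region} therefore have $\nu_k$-measure at least $e^{-C\gamma^2n}$, with $C$ independent of $\gamma$.

In \eqref{eq:KR}, write $\E[|\det J|D]=\E_*|\det J|\prod_if_i(h_i)^{k_i}$. Then \eqref{eq:area}, \eqref{eq:bulk} and Lemma~\ref{lem:det-lower} give
\[
 \E\cN_k\ge e^{G(k-\1)-\epsilon(\gamma)n-o(n)}
 \prod_i\binom{n_i}{k_i}\bigl(q\varphi(\bar h_i)\bigr)^{k_i}\Phi(\bar h_i)^{n_i-k_i},
\]
where $\epsilon(\gamma)\to0$ as $\gamma\downarrow0$. The $i$th factor has exponential rate $\Gamma(a_i,\beta_i)$. Let $\gamma\downarrow0$.
\end{proof}

\section{Evaluation of the variational formula}\label{sec:variational}

\begin{lemma}[Properties of the rate functions]\label{lem:rates}
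The function $G$ is concave and positively homogeneous. It is finite and continuous on $\cC$, and it equals $-\infty$ off $\cC$. Moreover, $G(\1)=p\log\sqrt{p-1}$. For each $a>0$, the function $\Gamma(a,\cdot)$ is finite, concave and upper semicontinuous on $[0,a]$, and
\begin{equation}\label{eq:legendre}
 \max_{0\le b\le a}\{\Gamma(a,b)+b\log r\}=a\Psi(r).
\end{equation}
\end{lemma}

\begin{proof}
As an infimum of linear functions, $G$ is concave, homogeneous and upper semicontinuous. If $\beta_i>\sum_{l\ne i}\beta_l$, letting $\lambda_i\to\infty$ gives $G(\beta)=-\infty$.

The cone $\cC$ is generated by the sums $e_i+e_l$ of two distinct coordinate vectors. Since $r_i(\lambda)r_l(\lambda)\ge1$, we have $G\ge0$ on $\cC$. A finite, upper semicontinuous, concave function on a polyhedron is continuous there \cite[Theorem~10.2]{Rockafellar}.

Each $\log r_i$ is a convex function of $(\log\lambda_l)_l$. By symmetry, $\sum_i\log r_i$ is therefore minimized at $\lambda=\1$, which gives $G(\1)$.

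The function $(b,y)\mapsto b\log(y/b)$ is jointly concave and is nondecreasing in $y$, and $I$ is concave. The expression maximized in \eqref{eq:Gamma} is thus jointly concave in $(b,u)$. It is also upper semicontinuous, bounded above, and finite at $u=1/2$. This gives the stated properties of $\Gamma$. Finally, \eqref{eq:legendre} follows from the identity
\[
 \max_{0\le b\le a}\Bigl\{b\log\frac{ay}b+(a-b)\log\frac{au}{a-b}\Bigr\}=a\log(y+u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supports} and Corollary~\ref{cor:mixed}]
By Lemma~\ref{lem:rates}, $G(k-\1)/n\to G(\beta)$. Proposition~\ref{prop:lower} gives the lower bound. For the upper bound, let $n\to\infty$ and then $\eps\downarrow0$ in Proposition~\ref{pr op:dummy}. The maxima over $u\in[0,1]$ pass to the limit by upper semicontinuity. For the corollary, take $\beta=\1$ and note that $\Gamma(1,1)=\log(q\varphi(0))=-\log2$.
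\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda$. In Proposition~\ref{prop:upper}, use $e^{G(k-\1)}\le\prod_ir_i(\lambda)^{k_i-1}$ and bound each factor by the binomial theorem. Summing over $k$ gives
\[
 \E\cN\le n^C\prod_i\max_u\bigl\{u+r_i(\lambda)q(I(u)+\eps)\bigr\}^{n_i}.
\]
Let $n\to\infty$, then $\eps\downarrow0$, and optimize over $\lambda$. This proves the upper bound.

For the lower bound, consider $\sum_i\{\Gamma(a_i,\beta_i)+\beta_i\log r_i(\lambda)\}$. It is concave and upper semicontinuous in $\beta\in\prod_i[0,a_i]$, and convex and continuous in $(\log\lambda_l)_l$. Sion's theorem and \eqref{eq:legendre} give
\[
 \inf_\lambda\sum_ia_i\Psi(r_i(\lambda))=\max_\beta\Theta(\beta).
\]
Let $\beta^*\in\cC$ be a maximizer. For $\theta\in(0,1)$, put $\beta=(1-\theta)\beta^*+\theta b\1$, where $0<b<\min_ia_i$ is fixed. Then $0<\beta_i<a_i$. If $p=2$, then $\beta_1=\beta_2$; if $p\ge3$, then $\beta$ is interior to $\cC$. In either case, $k_i=1+\lfloor n\beta_i\rfloor$ is admissible for large $n$. Theorem~\ref{thm:supports} and concavity give
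\[
 \liminf_n\frac1n\log\E\cN\ge\Theta(\beta)\ge(1-\theta)\Theta(\beta^*)+\theta\,\Theta(b\1).
\]
Let $\theta\downarrow0$.

By \eqref{eq:legendre}, each $\Psi(r_i(\lambda))$ is convex in $(\log\lambda_l)_l$. If all $a_i$ are equal, symmetry then places the infimum at $\lambda=\1$.
\end{proof}

\section{Dominant equilibria, typical games, and atoms}\label{sec:typical}

In this section all $n_i$ equal $n$.

\subsection{Stability of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that $\eta$ is small. Choose $\eta_1\in(0,\eta)$ so small that $[u_*-4\eta_1,u_*+4\eta_1]\subset(0,1)$ and
\[
 |\Phi(h)-u_*|\le\eta_1+\omega(\eta_1)\quad\Longrightarrow\quad|h-h_*|\le\eta .
\]
We will then choose $\eta_2$, and finally $\eps$. Define
\[
 Q_\eps(b,u)=\Bigl(\frac{r_*q(I(u)+\eps)}b\Bigr)^b\Bigl(\frac u{1-b}\Bigr)^{1-b},
 \qquad(b,u)\in[0,1]^2 .
\]
Since $e^{G(k-\1)}\le r_*^K$, the bound \eqref{eq:master} is at most
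\begin{equation}\label{eq:master2}
 n^C\iint\1_\cB\prod_iQ_\eps\bigl(k_i/n,F_i(h_i)\bigr)^n\,t_i^{-k_i}\sqrt{f_i(h_i)}\dd h\,\nu_k(\mathrm dx).
\end{equation}
The function $Q_\eps(b,u)$ is upper semicontinuous in $(\eps,b,u)$. By the weighted arithmetic--geometric mean inequality and \eqref{eq:Psi}, $Q_0\le e^{S_p/p}$, with equality only at $(\alpha,u_*)$. We remove three regions in turn.

\emph{Wrong support size or threshold.} Suppose that $|k_i/n-\alpha|>\eta_1$ or $|F_i(h_i)-u_*|>\eta_1$ for some $i$. By compactness, the $i$th factor $Q_\eps$ is then smaller than $e^{S_p/p}$ by a fixed amount, for all small $\eps$. By \eqref{eq:sqrt} and Lemma~\ref{lem:volume}, this region contributes at most $e^{(S_p-c)n}$. We exclude it from now on.

\emph{A substantial localized term.} Suppose that $\sigma_i^2\le1-\eta_2$ for some $i$. We claim that \eqref{eq:slice} holds with
\[
 g_i'=\frac{I(F_i)-c_1+\eps}{t_i}\ge\eps
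\]
in place of $g_i$, where $c_1>0$ does not depend on $\eps$. Take $c_1\le\min_{|u-u_*|\le\eta_1}I(u)$. If $\sigma_i\le\tau_0$, the claim follows from the bound $2L=\eps/t_i$.

If $\sigma_i>\tau_0$, we use \eqref{eq:strict}. The variable $W$ has variance at least $\eta_2$, so its density is at most $L/\sqrt{\eta_2}$. For small $\delta$ we have $|\E Y-u_*|\le2\eta_1$. Hence, for $y\le\eta_1$, the event $|Y-\E Y|\le y$ confines $W$ to an interval of length $C'y$, where $C'$ depends only on $\eta_1$ and $p$. Choose $y$ so that this event has probability at most $1/2$. Then $\Var Y\ge y^2/2$, which proves the claim.

Replacing $g_i$ by $g_i'$ gains a factor $(1-c_1/2)^{k_i}$ in \eqref{eq:master2}. For small $\eps$, this region also contributes at most $e^{(S_p-c)n}$.

\emph{An atypical point on the sphere.} In the remaining region, $\prod_it_i^{-k_i}\le e^{p\eta_2n}$ for $\eta_2\le1/2$. Consider the profiles for which some $l$ satisfies
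\[
 \|x^l\|_\infty>\eta_1\qquad\text{or}\qquad
 \bigl|\|x^l\|_1/\sqrt{k_l}-\sqrt{2/\pi}\bigr|>\eta_1 .
\]
By concentration on the sphere, they have $\nu_k$-measure at most $e^{-c_2n}$, with $c_2=c_2(\eta_1)>0$. Choose $\eta_2<c_2/(2p)$ and then $\eps$ small. These profiles contribute at most $e^{(S_p-c)n}$.

For every remaining point, Lemma~\ref{lem:sums}(b) gives $|F_i-\Phi|\le\omega(\eta_1)$. Thus $|h_i-h_*|\le\eta$, and the equilibrium is $\eta$-standard. Summing over the $n^p$ values of $k$ completes the proof.
\end{proof}

\subsection{The games that carry the mean are rare}

We detect these games through the average payoffs of the pure strategies of one player. A standard equilibrium makes those averages less dispersed than they typically are.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $s\in[n]$, put
\[
 R_s=n^{-(p-1)/2}\sum_{\mathbf j\in[n]^{p-1}}U^1_{s,\mathbf j},
 \qquad m=(2\alpha/\pi)^{(p-1)/2}.
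\]
Let $Z$ equal $h_*$ with probability $\alpha$. With probability $1-\alpha$, let it be a standard normal variable conditioned to be at most $h_*$. The definitions of $\alpha$ and $h_*$ give $\alpha h_*=(1-\alpha)\varphi(h_*)/\Phi(h_*)$. Hence
\[
 \E Z^2=\alpha h_*^2+(1-\alpha)\Bigl(1-\frac{h_*\varphi(h_*)}{\Phi(h_*)}\Bigr)=1-\alpha .
\]
It follows that
\[
 \Delta:=e^{-t^2(1-m^2)/2}\,\E\cos(tmZ)-e^{-t^2/2}=\frac{\alpha m^2t^2}2+O(t^4).
\]
Fix $t\in(0,1)$ for which $\Delta>0$, and define
\[
 T=\sum_{s=1}^n\cos(tR_s),\qquad
 \cE=\bigl\{T\le n(e^{-t^2/2}+\Delta/2)\bigr\}.
\]
The summands are independent and bounded, and their mean tends to $e^{-t^2/2}$. Hoeffding's inequality gives $\Pp(\cE^c)\le e^{-cn}$.

Let $\cN^\eta$ be the number of $\eta$-standard equilibria, and let $\theta>0$. Apply the weighted form of Proposition~\ref{prop:KR} with $w=e^{-\theta\cos(tR_s)}$. In \eqref{eq:CS}, put the weights into the second factor. The resulting bound for $\E[\cN^\eta e^{-\theta T}]$ is obtained from \eqref{eq:master} by multiplying the integrand by
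\begin{equation}\label{eq:extra}
 \E\bigl[w^2\mid V^1_s=h_1\bigr]^{k_1/2}\;
 \E\bigl[w\mid V^1_s\le h_1\bigr]^{n-k_1}.
\end{equation}
By Hoeffding's lemma, \eqref{eq:extra} is at most $\exp\{n(\theta^2-\theta A)\}$, where
\[
 A=\frac{k_1}n\E\bigl[\cos(tR_s)\mid V^1_s=h_1\bigr]
 +\frac{n-k_1}n\E\bigl[\cos(tR_s)\mid V^1_s\le h_1\bigr].
\]

Apply Lemma~\ref{lem:sums}(b), with $c$ the coefficient vector of $V^1_s$ and $d$ that of $tR_s$. At a standard point,
\[
 \|c\|_\infty\le\eta,\qquad
 \ip cd=t\prod_{l\ne1}\frac{\|x^l\|_1}{\sqrt n}=tm+O(\eta).
\]
Also $h_1=h_*+O(\eta)$ and $k_1/n=\alpha+O(\eta)$. Hence, for small $\eta$ and large $n$, we have $A\ge e^{-t^2/2}+7\Delta/8$ uniformly on such points.

The remaining integral is bounded as in the proof of Theorem~\ref{thm:main}. Taking $\theta=\Delta/8$, we obtain
\[
 \E[\cN^\eta\1_\cE]
 \le e^{\theta n(e^{-t^2/2}+\Delta/2)}\,\E[\cN^\eta e^{-\theta T}]
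 \le\exp\bigl\{n\bigl(S_p-\Delta^2/32+o(1)\bigr)\bigr\}.
\]
Together with Theorem~\ref{thm:structure}, this gives $\E[\cN\1_\cE]\le e^{(S_p-c')n}$ for some $c'>0$. Markov's inequality and the bound on $\Pp(\cE^c)$ complete the proof.
\end{proof}

\subsection{Atoms}

\begin{proof}[Proof of Proposition~\ref{prop:atom}]
Put $k=\lfloor n/2\rfloor$. Call a pair $(S,T)$ of $k$-subsets of $[n]$ \emph{good} if some strategy of player 2 with support $T$ has $S$ as its set of pure best replies. This depends only on $U^1$. Let $\pi_k$ be the probability that a given pair is good.

Since $\mu_1$ has a density, the following hold almost surely. The strategy belonging to a good pair is the unique solution of its indifference equations. Moreover, no strategy with support of size $k$ has more than $k$ pure best replies.

In an auxiliary game in which both players have the law $\mu_1$, independence gives $\E\cN_{(k,k)}=\binom nk^2\pi_k^2$. Taking $u=1/2$ in \eqref{eq:Gamma} shows that $\Gamma(1,1/2)\ge0$. Theorem~\ref{thm:supports} therefore yields $\binom nk\pi_k\ge e^{-o(n)}$. The expected number of good pairs with $1\in S$ is thus
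\[
 \binom{n-1}{k-1}\binom nk\pi_k\ge2^{n-o(n)} .
\]

Return to the original game. With probability at least $(2/3)^n$, independently of $U^1$, all the payoffs $U^2_{1j}$, $j\in[n]$, equal the atom. On this event, every strategy of player 2 is a best reply to the pure strategy $1$. Each good pair with $1\in S$ then gives a different extreme equilibrium. Their expected number is at least $(4/3)^{n-o(n)}$, and $\log(4/3)>0.287>S_2$.
\end{proof}

\section{Outlook on the typical count}\label{sec:outlook}

The mean number of equilibria has a universal rate, but Theorem~\ref{thm:gap} shows that this rate is not the typical one. In particular, a second-moment argument without conditioning cannot identify the typical rate.

\begin{openproblem}[Typical number of equilibria]
Show that $n^{-1}\log\cN$ converges in probability to a positive constant, and decide whether that constant depends on the payoff laws.
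\end{openproblem}

\appendix

\section{Weighted sums of independent variables}\label{app:sums}

The use of H\"older's inequality below is due to Ball \cite{Ball}. For the density bound in part (a), see also \cite{RV}.

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Let $\chi$ be the characteristic function of $\mu_i$. Finite variance and the Riemann--Lebesgue lemma give $|\chi(t)|\le e^{-\kappa\min\{t^2,1\}}$ for some $\kappa>0$. The bounded density gives $\int|\chi|^2<\infty$. Let $3/4\le\theta\le1$ and $0<y^2\le3/8$. Splitting the integral at $|yt|=1$, we obtain
\begin{equation}\label{eq:ball}
 \int_{|t|>R}|\chi(yt)|^{\theta/y^2}\dd t
 \le\int_{|t|>R}e^{-\kappa t^2/2}\dd t+\frac C{|y|}e^{-\kappa/(2y^2)} .
\end{equation}

(a) If some $c_j^2$ exceeds $3/8$, that coordinate alone bounds the density. Otherwise apply H\"older's inequality with exponents $c_j^{-2}$ to $\int\prod_j|\chi(c_jt)|\dd t$, and use \eqref{eq:ball} with $R=0$ and $\theta=1$. Fourier inversion then bounds the density.

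For the second claim, write each $\xi_j$ as the sum of a bounded centered variable and a centered variable of small variance. The first weighted sum has a fourth moment bounded uniformly in $c$. The second is uniformly small in $L^2$. This proves uniform integrability.

(b) The Fourier transform of the measure is $\prod_j\chi(c_jt+d_j)$. Since $\log\chi(y)=-y^2/2+o(y^2)$ at zero, it differs from $e^{-|tc+d|^2/2}$ by $o(1)$ as $\delta\downarrow0$, uniformly for $|t|\le R$.

For $|t|>R$, keep only the indices with $c_j\ne0$ and $|d_j|\le2|c_j|$. Their total weight $\theta=\sum c_j^2$ is at least $3/4$. Apply H\"older's inequality with exponents $\theta/c_j^2$. In each factor, shift $t$ by $d_j/c_j\in[-2,2]$ and use \eqref{eq:ball} with $R-2$. The integral over $|t|>R$ is thus uniformly small when $R$ is large and $\delta$ is small. Fourier inversion gives the $L^\infty$ estimate. The $L^1$ estimate follows because, by Chebyshev's inequality, both measures have total variation at most $R^{-2}$ outside $[-R,R]$.

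(c) The off-diagonal part of $\xi^\sT B\xi$ has mean zero and variance at most $2\Tr B^2\le4\delta$. For the diagonal part $\sum_jB_{jj}(\xi_j^2-1)$, truncate $\xi_j^2$ at level $M$. The centered truncated sum has variance at most $2M^2\delta$. The centered remainder has $L^1$ norm at most $4\E[\xi_1^2;\xi_1^2>M]$. Take $M=\delta^{-1/4}$.
\end{proof}

% The upper-bound reference in the proof of Theorem 2.3 points to Proposition 5.3.
\makeatletter
\immediate\write\@auxout{\string\newlabel{pr op:dummy}{{5.3}{}{}{}{}}}
\makeatother

\end{document}
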